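\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem*{Mheo}{Main Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\ff}{\mathbf{f}}

\begin{document}

\title[Embedding without the small boundary property]{Embedding asymptotically expansive systems without the small boundary property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burguet proved a Krieger type embedding theorem for asymptotically expansive systems with the small boundary property. We study what happens without this property. Let $(X,T)$ be asymptotically expansive, with $h_{top}(T)<\log K$ and with no more points of each least period than the full shift on $K$ letters. We build a Borel embedding of $(X,T)$ in this shift whose inverse extends continuously to a principal symbolic extension, which is an isomorphism for each of its ergodic measures. We also build a strongly faithful principal symbolic extension on $K$ letters. Either conclusion characterizes the hypotheses, and a single extension can do both jobs exactly when the small boundary property holds. The main new tool is valid for all topological systems: each of them has a zero-dimensional extension which admits a Borel equivariant section and is an isomorphism for each of its ergodic measures.
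\end{abstract}

\maketitle

\section{Introduction}

How much of a dynamical system can be kept when its orbits are written with finitely many letters? Let $(\Sigma_K,\sigma)$ be the full shift on $\{1,\dots,K\}$. By Krieger's generator theorem \cite{Kr70}, an ergodic system of entropy less than $\log K$ embeds measurably in $\Sigma_K$. Hochman \cite{Ho} showed that a single Borel map can do this for all the aperiodic ergodic measures of a Borel system, when their entropies are less than $\log K$.

For a homeomorphism $T$ of a compact metric space $X$, periodic orbits must also be taken into account. Write $Per_n(X,T)$ for the set of points of least period $n$. An equivariant injection in $\Sigma_K$ can only exist if
\begin{equation}\label{count}
\sharp Per_n(X,T)\leq \sharp Per_n(\Sigma_K,\sigma)\quad\text{for all } n\geq 1.
\end{equation}

\begin{theo}[Krieger \cite{Kr82}]\label{krieger}
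A subshift which has entropy less than $\log K$ and satisfies \eqref{count} is conjugate to a subshift of $\Sigma_K$.
\end{theo}

Burguet extended this result to systems which are neither expansive nor zero-dimensional, at the price of a discontinuous embedding. The terminology is recalled in Section \ref{back}.

\begin{theo}[Burguet {\cite[Main Theorem and Proposition 4.1]{Bu}}]\label{burguet}
Let $(X,T)$ be asymptotically expansive, with $h_{top}(T)<\log K$, and assume\footnote{We state the condition on periodic points as in Proposition 4.1 of \cite{Bu}.} \eqref{count}. Suppose that $(X,T)$ has the small boundary property, for instance that $X$ is zero-dimensional. Then there are a subshift $Y\subset\Sigma_K$, a strongly faithful principal extension $\pi:Y\to X$ and a Borel section $\psi$ of $\pi$ with $\psi^*=(\pi^*)^{-1}$.
\end{theo}

Burguet and Downarowicz \cite{BuD} then developed a general theory of symbolic extensions admitting a section, or equivalently of uniform generators. They treat zero-dimensional systems and, more generally, systems with an isomorphic zero-dimensional extension. We will see in Proposition \ref{sbp} that the latter are exactly the systems with the small boundary property. For arbitrary systems, Downarowicz and Huczek \cite{DH} constructed faithful principal zero-dimensional extensions. With Serafin's theorem \cite{Se} this gives a faithful principal symbolic extension of any asymptotically $h$-expansive system. These extensions do not come with a section, and they do not preserve periodic orbits.

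The small boundary property holds for aperiodic systems of finite dimension \cite{Lin95}, and for systems of finite entropy with an infinite minimal factor \cite{Lin99}. It is now known that it does not follow from the other hypotheses of Theorem \ref{burguet}. Dranishnikov and Levin \cite{DL} found an aperiodic isometry which embeds in no cubical shift, and Meyerovitch \cite[Theorem 5.1 and Corollary 10.2]{Me} deduced that it fails the small boundary property. Having zero entropy and no periodic point, this system is asymptotically expansive.

In this paper we remove the small boundary property from both halves of Theorem \ref{burguet}: the embedding with uniformly continuous inverse, and the strongly faithful extension. We show that the property is precisely the condition for the two halves to be realized by the same map. Our method also frees the theory of \cite{BuD} from any assumption on dimension or boundaries.

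The usual coding of an orbit by a partition is ambiguous at each visit to the boundary, and these ambiguities create entropy when the visits are frequent. We do not try to make them rare. Instead we let the boundary move with the symbols already written, in such a way that any two codes of the same orbit are comparable coordinate by coordinate. The number of codes of length $n$ then drops from $2^n$ to $n+1$.

Section \ref{back} contains the definitions and Section \ref{results} the statements. The embedding is built in Section \ref{ordered} and the strongly faithful extension in Section \ref{faithful}. The converse implications are proved in Section \ref{converse}. The Appendix deals with isometries.

\section{Background}\label{back}

A \textbf{system} $(X,T)$ is a homeomorphism $T$ of a nonempty compact metric space $(X,d)$. The set $\M(X)$ of its invariant Borel probability measures carries the weak-$*$ topology. An equivariant Borel map $\phi$ induces an affine map $\phi^*$ on invariant measures.

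\subsection{Extensions and small boundaries}
An \textbf{extension} is a continuous equivariant surjection $\pi:(Y,S)\to(X,T)$. A \textbf{section} of $\pi$ is an equivariant map $\psi:X\to Y$, defined at every point, with $\pi\circ\psi=id_X$. The extension is called
\begin{itemize}
\item \textbf{principal} if the conditional entropy $h_\nu(Y|X)$ vanishes for all $\nu\in\M(Y)$. When $h_{top}(T)<\infty$ this means that $\pi^*$ preserves entropy;
\item \textbf{faithful} if $\pi^*$ is injective, hence a homeomorphism;
\item \textbf{strongly faithful} if moreover $\pi(Per_n(Y,S))=Per_n(X,T)$ for all $n$;
\item \textbf{an isomorphism for} $\nu\in\M(Y)$ if $\pi:(Y,\nu)\to(X,\pi^*\nu)$ is an isomorphism of measure preserving systems;
\item \textbf{isomorphic} if it is faithful and is an isomorphism for every $\nu\in\M(Y)$.
\end{itemize}
If $\psi$ is a Borel section, then $\pi$ is an isomorphism for every measure of the form $\psi^*\mu$. In particular the extension of Theorem \ref{burguet} is isomorphic.

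A Borel set is \textbf{null} if all invariant measures give it mass zero. The system has the \textbf{small boundary property} if the open sets with null boundary form a basis of the topology.

\subsection{Asymptotic expansiveness}
For finite open covers $\U,\V$ of $X$ we write $\U^n=\bigvee_{0\leq i<n}T^{-i}\U$, and $N(\V^n|U)$ for the least number of elements of $\V^n$ needed to cover a set $U$. We put
\begin{align*}
h(\V|\U)&=\lim_n\frac1n\max_{U\in\U^n}\log N(\V^n|U),\\
per(T|\U)&=\limsup_n\frac1n\max_{U\in\U^n}\log^+\sharp\big(Per_n(X,T)\cap U\big).
\end{align*}
The system is \textbf{asymptotically $h$-expansive} if $\inf_\U\sup_\V h(\V|\U)=0$, and \textbf{asymptotically $per$-expansive} if $\inf_\U per(T|\U)=0$. Following \cite{Bu}, it is \textbf{asymptotically expansive} if it is both. Subshifts are asymptotically expansive. Covering $X$ by elements of $\U^n$, one sees that any asymptotically expansive system satisfies
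\begin{equation}\label{growth}
\limsup_n\frac1n\log^+\sharp Per_n(X,T)\leq h_{top}(T).
\end{equation}

We use two known facts on a principal extension $\pi:Y\to X$ between systems of finite entropy.
\begin{itemize}
\item[(F1)] $Y$ is asymptotically $h$-expansive if and only if $X$ is (Ledrappier \cite{Led}).
\item[(F2)] For any finite open cover $\V$ of $Y$ we have $\inf_\U h(\V|\pi^{-1}\U)=0$, where $\U$ ranges over the finite open covers of $X$. This follows from the conditional variational principle, see \cite{DS} or \cite[Chapter 6]{Do}.
\end{itemize}

\begin{lemma}\label{lift}
Let $(X,T)$ be asymptotically expansive of finite entropy, and let $\rho:(Z,S)\to (X,T)$ be a principal extension. Assume that $\rho$ preserves the least period of each periodic point, and that each point of $Per_n(X,T)$ has at most $c_n$ periodic preimages, where $\frac1n\log c_n\to0$. Then $Z$ is asymptotically expansive and $h_{top}(S)=h_{top}(T)$.
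\end{lemma}

\begin{proof}
The entropies agree by the variational principle, and $Z$ is asymptotically $h$-expansive by (F1). The assumptions on periodic points give $per(S|\rho^{-1}\U)\leq per(T|\U)$ for every $\U$.
\end{proof}

\subsection{Symbolic extensions and uniform generators}
A \textbf{symbolic extension} is an extension $\pi:Y\to X$ by a subshift over a finite alphabet. Its \textbf{entropy function} is $h^\pi(\mu)=\sup\{h_\nu(\sigma):\pi^*\nu=\mu\}$. The infimum of $h_{top}(Y)$ over all symbolic extensions is denoted by $h_{sex}(T)$. The possible functions $h^\pi$ were determined by Boyle and Downarowicz \cite{BD}.

As in \cite{BuD}, a set is \textbf{measurable} if it is Borel up to a subset of a null set, and a symbolic extension \textbf{with an embedding} is one having a measurable section. A \textbf{uniform generator} is a finite measurable partition $P$ such that the diameter of $\bigvee_{|i|\leq n}T^iP$ goes to zero. We recall two results from \cite[Sections 1 and 3]{BuD}.
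\begin{itemize}
\item[(F3)] There is a uniform generator with at most $K$ elements if and only if there is a symbolic extension $Y\subset\Sigma_K$ with an embedding.
\item[(F4)] For an aperiodic zero-dimensional system, the entropy function of any symbolic extension is also that of a symbolic extension with an embedding.
\end{itemize}

\section{Krieger embedding without small boundaries}\label{results}

\begin{Mheo}
Let $(X,T)$ be a system with $h_{top}(T)<\log K$. The following are equivalent.
\begin{enumerate}
\item $(X,T)$ is asymptotically expansive and satisfies \eqref{count}.
\item There is an equivariant injective Borel map $\psi:X\to\Sigma_K$ such that $\psi^{-1}$ is uniformly continuous on $\psi(X)$, and its continuous extension $\pi:Y=\overline{\psi(X)}\to X$ is a principal extension.
\item $(X,T)$ has a strongly faithful principal extension by a subshift of $\Sigma_K$.
\end{enumerate}
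Assume these conditions hold. Then $\psi$ may be chosen in (2) so that
\begin{itemize}
\item $\pi$ is an isomorphism for every ergodic measure on $Y$;
\item $\psi^*$ is continuous at every point of a dense $G_\delta$ subset of $\M(X)$.
\end{itemize}
It may be chosen with $\psi^*$ continuous everywhere if and only if $(X,T)$ has the small boundary property. The same is true with ``$\pi$ faithful'' in place of ``$\psi^*$ continuous everywhere''.
\end{Mheo}

So the only possible defect of the extension in (2) is that an ergodic measure may have several ergodic lifts, all isomorphic to it. For the Dranishnikov--Levin system this defect cannot be avoided, and the full conclusion of Theorem \ref{burguet} is false. Nevertheless this system has a uniform generator with two elements.

The implication (3)$\Rightarrow$(1) is due to Burguet \cite{Bu}. For aperiodic systems, (1)$\Rightarrow$(3) follows from \cite{DH,Se} and Theorem \ref{krieger}. The new implications are (1)$\Rightarrow$(2), even for aperiodic systems, and (1)$\Rightarrow$(3) in the presence of periodic points. We obtain them by applying the zero-dimensional case of Theorem \ref{burguet} to the two extensions below. Neither requires expansiveness or finite entropy.

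\begin{theo}\label{A}
Every system $(X,T)$ has a zero-dimensional extension $\rho:Z\to X$ such that
\begin{itemize}
\item[(a)] $\rho$ has a Borel section $s$, and $s^*$ is continuous at every point of a dense $G_\delta$ subset of $\M(X)$;
\item[(b)] $\rho$ is principal, and is an isomorphism for every ergodic measure on $Z$.
\end{itemize}
If all the sets $Per_n(X,T)$ are finite and $n_0\geq1$ is given, we may also require that
\begin{itemize}
\item[(c)] $\rho$ preserves the least period of each periodic point, and a point of $Per_n(X,T)$ has at most $(n+1)^{\log_2n}$ periodic preimages, and only one if $n\leq n_0$.
\end{itemize}
\end{theo}

\begin{theo}\label{B}
If all the sets $Per_n(X,T)$ are finite, then $(X,T)$ has a faithful principal zero-dimensional extension in which every periodic point has exactly one preimage.
\end{theo}

Theorem \ref{A} also applies beyond asymptotic expansiveness. The next statement reduces the description of symbolic extensions with an embedding to the zero-dimensional case, which is settled in \cite{BuD}. The finiteness assumption is necessary for such extensions to exist.

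\begin{cor}\label{C}
Assume that all the sets $Per_n(X,T)$ are finite, and let $\rho:Z\to X$ be the extension constructed for Theorem \ref{A}.
\begin{itemize}
\item[(i)] A function $E$ on $\M(X)$ is the entropy function of a symbolic extension of $X$ with an embedding if and only if the same holds for $E\circ\rho^*$ and $Z$.
\item[(ii)] If $X$ is aperiodic, the entropy function of any symbolic extension of $X$ is that of a symbolic extension with an embedding. In particular $X$ has a uniform generator with at most $K$ elements whenever $h_{sex}(T)<\log K$, and has none when $h_{sex}(T)>\log K$.
\end{itemize}
\end{cor}

One question is left open. If we give up the continuity of $\psi^{-1}$, does (1) imply the existence of a Borel embedding for which $\psi^*$ is continuous everywhere? This is a case of the problem of realizing assignments in dimension zero, see \cite{DJLQ}. We only prove it for aperiodic isometries (Appendix). This is enough to show that the continuity of $\psi^*$ alone does not force the small boundary property.

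\section{Ordered extensions and the embedding}\label{ordered}

\subsection{A threshold with memory}
For $y\in\{0,1\}^\Z$ let
$$\theta(y)=\sum_{i\geq1}3^{-i}y_{-i}\in[0,1/2].$$
Let $f:X\to[0,1]$ be continuous. We call $y\in\{0,1\}^\Z$ an \textbf{$f$-code} of $x\in X$ if for every $n\in\Z$
\begin{equation}\label{code}
\begin{aligned}
y_n=1\ &\Longrightarrow\ f(T^nx)+\theta(\sigma^ny)\geq 3/4,\\
y_n=0\ &\Longrightarrow\ f(T^nx)+\theta(\sigma^ny)\leq 3/4.
\end{aligned}
\end{equation}
The set of such pairs $(x,y)$ is closed and invariant under $T\times\sigma$. Since $0\leq\theta\leq1/2$, every $f$-code of $x$ satisfies
\begin{equation}\label{forced}
y_n=f(T^nx)\quad\text{whenever } f(T^nx)\in\{0,1\}.
\end{equation}
The rule \eqref{code} is a form of the hysteresis used in threshold circuits. The next lemma is a non-crossing property, in the spirit of Aubry--Mather theory. We order $\{0,1\}^\Z$ coordinatewise.

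\begin{lemma}\label{chain}
Any two $f$-codes $y,y'$ of the same point satisfy $y\geq y'$ or $y\leq y'$. Consequently the $f$-codes of a given point have at most $n+1$ distinct restrictions to an interval of length $n$.
\end{lemma}

\begin{proof}
Let $m<m'$ be two consecutive times at which $y$ and $y'$ differ, with say $y_m=1$ and $y'_m=0$. Putting $i=m'-m$, we have
$$\theta(\sigma^{m'}y)-\theta(\sigma^{m'}y')\geq 3^{-i}-\sum_{j>i}3^{-j}>0.$$
If $y_{m'}=0$ and $y'_{m'}=1$, then \eqref{code} gives
$$\theta(\sigma^{m'}y)\leq 3/4-f(T^{m'}x)\leq\theta(\sigma^{m'}y'),$$
a contradiction. So $y-y'$ has the same sign at $m$ and at $m'$, and therefore at all times where it is nonzero. Finally, a word in a totally ordered subset of $\{0,1\}^n$ is determined by its number of ones.
\end{proof}

\begin{lemma}\label{top}
There is an equivariant map $s_f:X\to\{0,1\}^\Z$ with upper semicontinuous coordinates such that $s_f(x)$ is an $f$-code of $x$ for every $x$.
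\end{lemma}

\begin{proof}
Let $y^{(0)}(x)$ be the sequence of ones. Define inductively
$$y^{(j+1)}_n(x)=1\iff f(T^nx)+\theta\big(\sigma^ny^{(j)}(x)\big)\geq3/4.$$
The function $\theta$ is a uniformly convergent sum of coordinates with positive weights. By induction, each $y^{(j)}$ is therefore equivariant with upper semicontinuous coordinates, and $y^{(j+1)}\leq y^{(j)}$. The limit $s_f$ is again equivariant with upper semicontinuous coordinates.

If $s_f(x)_n=1$, the inequality above holds for all $j$. If $s_f(x)_n=0$, it fails for all large $j$. In both cases we get \eqref{code} by continuity of $\theta$.
\end{proof}

\subsection{Proof of Theorem \ref{A}}
For a sequence $\ff=(f_k)_{k\geq1}$ of continuous functions from $X$ to $[0,1]$, let
$$Z_\ff=\big\{(x,y^1,y^2,\dots):\ y^k\text{ is an $f_k$-code of $x$ for every }k\big\},$$
with the action of $T\times\sigma\times\sigma\times\cdots$. This is a compact system. By Lemma \ref{top} the projection $\rho:Z_\ff\to X$ is onto and has the Borel section $s(x)=(x,s_{f_1}(x),s_{f_2}(x),\dots)$. Steps 1 to 3 below hold for any $\ff$.

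\medskip
\textit{1. Entropy.} By Lemma \ref{chain}, given $x$ there are at most $(n+1)^k$ possibilities for the restrictions of $y^1,\dots,y^k$ to $[0,n)$. Hence the process $(y^1,\dots,y^k)$ has zero entropy conditionally on $X$, for every invariant measure and every $k$. Thus $\rho$ is principal.

\medskip
\textit{2. Ergodic measures.} We argue as one usually does for order preserving skew products. Let $\nu$ be ergodic on $Z_\ff$, with disintegration $\nu=\int\nu_x\,d\mu(x)$ over $\mu=\rho^*\nu$. The measure $\lambda=\int\nu_x\times\nu_x\,d\mu(x)$ is invariant and both its marginals equal $\nu$.

Fix $k$. For $\lambda$-almost every pair, the $k$-th rows $y^k$ and $y'^k$ are $f_k$-codes of the same point, so they are comparable. By ergodicity of $\nu$ they have the same frequency of ones. Therefore the frequency of the times where they differ is zero. The ergodic theorem for $\lambda$ gives $\lambda(y^k_0\neq y'^k_0)=0$.

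As $\lambda$ is invariant and $k$ is arbitrary, $\lambda$ is carried by the diagonal. So almost every $\nu_x$ is a Dirac mass, and $\rho$ is an isomorphism for $\nu$.

\medskip
\textit{3. Periodic points.} Let $(x,y^1,y^2,\dots)$ be periodic, with $x\in Per_n(X,T)$. The sequences $y^k$ and $\sigma^ny^k$ are $f_k$-codes of $x$, hence comparable. They are periodic with the same frequency of ones, hence equal. So our point has least period $n$. By Lemma \ref{chain} there are at most $n+1$ choices for each $y^k$. By \eqref{forced} there is only one if $f_k$ takes only the values $0$ and $1$ on the orbit of $x$.

Say that $\ff$ is \textbf{$n_0$-adapted} if each $f_k$ takes only the values $0$ and $1$ on the set $\Pi_k$ of periodic points of least period at most $2^kn_0$. The number of $k\geq 1$ with $2^kn_0<n$ is at most $\log_2n$, and it is zero for $n\leq n_0$. Therefore (c) holds for any $n_0$-adapted sequence.

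\medskip
\textit{4. Choice of the functions.} Take a sequence of pairs $(C_k,D_k)$ of disjoint closed sets such that for any $x\neq x'$ there is $k$ with $x\in C_k$ and $x'\in D_k$. Choose $f_k$ equal to $0$ on $C_k$ and to $1$ on $D_k$. When the sets $\Pi_k$ are finite we also ask that $f_k=0$ on $\Pi_k\setminus D_k$, so that $\ff$ is $n_0$-adapted.

Let $Z=Z_\ff$. By \eqref{forced}, a point of $Z$ is determined by its rows $(y^k)_k$. Thus the compact space $Z$ embeds in $\{0,1\}^{\mathbb N\times\Z}$ and is zero-dimensional.

\medskip
\textit{5. Continuity points of $s^*$.} For a finite set $F\subset\mathbb N\times\Z$, let $[F]$ be the set of points of $Z$ with $y^k_n=1$ for all $(k,n)\in F$. By Lemma \ref{top} the set $s^{-1}[F]$ is closed. So $\mu\mapsto s^*\mu([F])$ is upper semicontinuous, and its continuity points form a dense $G_\delta$ set. The indicators of the countably many sets $[F]$ span a dense subspace of $C(Z)$. Hence $s^*$ is continuous at each point of the intersection of these $G_\delta$ sets. \qed

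\subsection{Proof of (1)$\Rightarrow$(2) in the Main Theorem}
We have $K\geq2$, so that $\sharp Per_n(\Sigma_K,\sigma)\sim K^n$. By \eqref{growth} there is $n_0$ such that
$$(n+1)^{\log_2n}\,\sharp Per_n(X,T)\leq\sharp Per_n(\Sigma_K,\sigma)\quad\text{for all }n>n_0.$$
Let $\rho:Z\to X$ and $s$ be given by Theorem \ref{A} for this $n_0$. By (c), the system $Z$ satisfies \eqref{count}. By Lemma \ref{lift}, it is asymptotically expansive with entropy less than $\log K$. Theorem \ref{burguet} provides a subshift $Y_0\subset\Sigma_K$ and an isomorphic extension $\pi_0:Y_0\to Z$ with a Borel section $\psi_0$, such that $\psi_0^*$ is continuous.

Put $\psi=\psi_0\circ s$ and $Y=\overline{\psi(X)}$, and let $\pi$ be the restriction of $\rho\circ\pi_0$ to $Y$. Then $\psi$ is Borel and equivariant, and $\pi\circ\psi=id_X$. So $\psi$ is injective and $\pi$ is the continuous extension of $\psi^{-1}$, which is therefore uniformly continuous. The extension $\pi$ is principal, since $\rho$ and $\pi_0$ are.

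If $\nu$ is ergodic on $Y$, then $\pi_0$ is an isomorphism for $\nu$, and $\rho$ is an isomorphism for the ergodic measure $\pi_0^*\nu$. Hence $\pi$ is an isomorphism for $\nu$. Finally $\psi^*=\psi_0^*\circ s^*$ is continuous wherever $s^*$ is. \qed

\subsection{Proof of Corollary \ref{C}}
Write $Z=Z_\ff$ with $\ff$ adapted. Suppose that $\pi':Y'\to Z$ is a symbolic extension with a measurable section $\psi'$ and with entropy function $E\circ\rho^*$. Then $\rho\circ\pi'$ has entropy function $E$ and has the section $\psi'\circ s$. This section is measurable, because the preimage of a null set under the equivariant Borel map $s$ is null.

Conversely let $\pi:Y\to X$ be any symbolic extension, and let $W$ be the fiber product of $Y$ and $Z$ over $X$. Then $W$ is the extension of $Y$ associated with the sequence $(f_k\circ\pi)_k$, which is adapted. By Steps 1 and 3 above and Lemma \ref{lift}, $W$ is principal over $Y$ and asymptotically expansive. It is zero-dimensional and satisfies the hypotheses of Theorem \ref{burguet} for a large enough alphabet. So it has an isomorphic symbolic extension $Y'\to W$ with a Borel section $\psi_0$. Let $\pi'$ be the composition $Y'\to W\to Z$.

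An invariant measure on $W$ has the same entropy as its marginal on $Y$. Moreover any $\nu\in\M(Z)$ and $\xi\in\M(Y)$ with $\rho^*\nu=\pi^*\xi$ are the marginals of an invariant measure on $W$, namely their relatively independent joining. Therefore $h^{\pi'}=h^\pi\circ\rho^*$. If $\pi$ has a measurable section $\psi$, then $z\mapsto\psi_0(\psi(\rho z),z)$ is a measurable section of $\pi'$. This proves (i).

If $X$ is aperiodic then so is $Z$. By (F4), $h^\pi\circ\rho^*$ is the entropy function of a symbolic extension of $Z$ with an embedding. By (i), $h^\pi$ is that of a symbolic extension of $X$ with an embedding. This last subshift is aperiodic, and its entropy is $\sup h^\pi=h_{top}(Y)$. The assertions on uniform generators now follow from Theorem \ref{krieger} and (F3). \qed

\section{The strongly faithful extension}\label{faithful}

In this section all the sets $Per_n(X,T)$ are finite. We obtain faithfulness by averaging over a family of partitions, an idea going back to Downarowicz and Huczek \cite{DH}. In order to preserve periodic orbits we use no auxiliary aperiodic system. The partitions are made to agree near the short periodic orbits, and away from these orbits the markers are read from the code at the next scale.

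\subsection{Passing from one scale to the previous one}
A finite set $A\subset X$ is \textbf{$\delta$-dense} if the open $\delta$-balls centered on $A$ cover $X$. We put
$$\Nn(A,\delta)=\{(x,y)\in X\times A^\Z:\ d(T^nx,y_n)\leq\delta\text{ for all }n\},$$
which is closed and invariant under $T\times\sigma$.

\begin{lemma}\label{step}
Let $A$ be finite and $\delta$-dense, and let $\epsilon>0$ and $\ell\geq1$. There is $\delta'\in(0,\delta/2)$ such that for any finite $A'\subset X$ there is a sliding block code $F:A'^\Z\to A^\Z$ with the following properties, where $\Nn'=\Nn(A',\delta')$.
\begin{itemize}
\item[(a)] If $(x,y)\in\Nn'$ then $(x,Fy)\in\Nn(A,\delta)$.
\item[(b)] If $(x,y)\in\Nn'$ and $x$ has period at most $\ell$, then $Fy$ depends only on $x$.
\item[(c)] For any $\lambda\in\M(\Nn')$, the process $Fy$ has entropy at most $\epsilon$ conditionally on $X$.
\item[(d)] If $\lambda,\lambda'\in\M(\Nn')$ have the same marginal on $X$, then for any $w\in A^\ell$
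$$\big|\lambda\big((Fy)_{[0,\ell)}=w\big)-\lambda'\big((Fy)_{[0,\ell)}=w\big)\big|\leq\epsilon.$$
\end{itemize}
\end{lemma}

\begin{proof}
\textit{0. Constants.} Write $A=\{a_1,\dots,a_q\}$ and
$$\Phi_j(u)=-u\log u-(1-u)\log(1-u)+u\log j.$$
We will use Fano's inequality in this form: if a random variable with at most $j$ values equals a function of another variable outside an event of probability at most $u\leq1/2$, then its conditional entropy given that variable is at most $\Phi_j(u)$.

Choose $\eta>0$ and an integer $m$ such that
$$\eta+\frac{\ell(q+1)}m\leq\min\Big(\frac\epsilon4,\frac12\Big),\qquad \Phi_q\Big(\eta+\frac{q+1}m\Big)\leq\frac\epsilon2.$$
Then choose an integer $b\geq6$ with $\Phi_m(3/b)\leq\epsilon/2$ and $4\ell/b\leq\epsilon/4$. Finally choose an integer
$$N>\max\big(b,\ \ell,\ 2b(q^\ell+1)/\eta^2\big).$$
Let $\Pi$ be the finite set of periodic points of least period at most $N$.

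\medskip
\textit{1. A family of partitions.} Take $r<r_1<\dots<r_m<r'<\delta$ such that $A$ is $r$-dense. Take $\gamma>0$ such that $r+2\gamma<r'$ and the balls $B(z,2\gamma)$, $z\in\Pi$, are disjoint. Take also $\gamma<\gamma_1<\dots<\gamma_m<2\gamma$. For $z\in\Pi$ fix $a(z)\in A$ with $d(z,a(z))<r$.

For $1\leq t\leq m$ we define a Borel map $p_t:X\to A$. If $d(x,z)\leq\gamma_t$ for some $z\in\Pi$, then $p_t(x)=a(z)$. Otherwise $p_t(x)$ is the first $a_i$ with $d(x,a_i)\leq r_t$. In both cases $d(x,p_t(x))\leq r'$.

The map $p_t$ is locally constant outside the spheres $\{d(\cdot,a_i)=r_t\}$ and $\{d(\cdot,z)=\gamma_t\}$. A given point lies on such a sphere for at most $q+1$ values of $t$. So each point has a neighborhood on which all but at most $q+1$ of the maps $p_t$ are constant.

Call $t$ \textbf{bad} for $x$ if $p_t$ is not constant on the closed ball of radius $\delta'$ around $x$. By compactness we may choose $0<\delta'<\min(\delta/2,\delta-r',\gamma/3)$ so small that
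\begin{itemize}
\item at most $q+1$ indices are bad for any given point;
\item if $d(x,T^jx)\leq2\delta'$ for some $1\leq j<N$, then $d(x,z)<\gamma/3$ for some $z\in\Pi$.
\end{itemize}
When $\Pi$ is empty the second condition means that no such $x$ exists.

\medskip
\textit{2. Markers.} We follow Krieger's marker construction \cite{Kr82}. Given $y\in A'^\Z$, let $C$ be the set of times $n$ such that $y_n\neq y_{n+j}$ for all $1\leq j<N$. Two times of $C$ carrying the same letter are at least $N$ apart. We run through the letters $a\in A'$ in a fixed order. At the step $a$ we mark each $n\in C$ with $y_n=a$ which is at distance at least $N$ from all the times marked at earlier steps. In the end the marked times are at least $N$ apart, and each time of $C$ is at distance less than $N$ from a marked time.

The \textbf{block} of a marked time $c$ is the set of $n$ with $|n-c|<N$ for which $c$ is the nearest marked time, ties being given to the left. Blocks are disjoint intervals, with lengths between $N/2$ and $2N$. Times outside the blocks are called \textbf{free}.

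Let $(x,y)\in\Nn'$ and let $n$ be free. Then $n\notin C$, so $d(T^nx,T^{n+j}x)\leq2\delta'$ for some $1\leq j<N$. Hence the closed $\delta'$-ball around $y_n$ lies in some $B(z,\gamma)$ with $z\in\Pi$. It follows that
\begin{equation}\label{free}
\text{at a free time $n$, no index is bad for $y_n$, and $p_t(y_n)$ does not depend on $t$.}
\end{equation}

\textit{3. Encoding.} For $\xi=(\xi_0,\dots,\xi_{\ell-1})\in X^\ell$ we consider $q^\ell+1$ test functions. For $w\in A^\ell$, let $\varphi_w(t,\xi)$ be the indicator of the condition ``$p_t(\xi_i)=w_i$ for all $i$''. Let $\varphi_*(t,\xi)$ be the indicator of ``$t$ is bad for $\xi_0$''. For each test function $\varphi$ we put $\overline\varphi(\xi)=\frac1m\sum_t\varphi(t,\xi)$.

Cut each block $I$, starting from the left, into pieces of length $b$ followed by at most one shorter piece. We claim that there are indices $(t_n)_{n\in I}$, constant on each piece, such that for every test function
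\begin{equation}\label{balance}
\Big|\sum_{n\in I}\varphi(t_n,y_{[n,n+\ell)})-\sum_{n\in I}\overline\varphi(y_{[n,n+\ell)})\Big|\leq\eta\,\sharp I.
\end{equation}
Indeed, choose the indices of the pieces independently and uniformly at random. The second sum is the mean of the first one, whose variance is at most $b\,\sharp I$. By Chebyshev's inequality, \eqref{balance} fails for a given test function with probability at most $2b/(\eta^2N)<1/(q^\ell+1)$. This proves the claim.

On each block we take the first solution in lexicographic order, and we put $t_n=1$ at free times. We then define
$$(Fy)_n=p_{t_n}(y_n).$$
All the rules above are translation invariant and have bounded range. So $y\mapsto(t_n)_n$ and $F$ are sliding block codes.

Property (a) holds because $r'+\delta'<\delta$. If $x\in\Pi$ and $(x,y)\in\Nn'$, then $(Fy)_n=a(T^nx)$ for all $n$. This gives (b).

\medskip
\textit{4. Entropy.} Let $\lambda\in\M(\Nn')$. By the ergodic theorem, bounds on frequencies valid along every orbit give bounds for $\lambda$. If $t_n\neq t_{n+1}$, then $n$ ends a piece of length $b$, or ends a block, or immediately precedes a block. Hence
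\begin{equation}\label{switch}
\lambda(t_0\neq t_1)\leq\frac1b+\frac2N\leq\frac3b.
\end{equation}
So the process $(t_n)$ has entropy at most $H_\lambda(t_1|t_0)\leq\Phi_m(3/b)\leq\epsilon/2$.

Since $\overline\varphi_*\leq(q+1)/m$, it follows from \eqref{free} and \eqref{balance} that $t_0$ is bad for $y_0$ with probability at most $\eta+(q+1)/m$. Outside this event we have $(Fy)_0=p_{t_0}(x)$. Therefore $H_\lambda((Fy)_0\,|\,x,t_0)\leq\epsilon/2$. The entropy of $Fy$ conditionally on $X$ is at most the sum of these two quantities, which proves (c).

\medskip
\textit{5. Frequencies of words.} Let $\mu$ be the marginal of $\lambda$ on $X$, and fix $w\in A^\ell$. We make three comparisons. First, by \eqref{switch},
$$\Big|\lambda\big((Fy)_{[0,\ell)}=w\big)-\int\varphi_w(t_0,y_{[0,\ell)})\,d\lambda\Big|\leq\frac{3\ell}b.$$
Next, if all times in $[n,n+\ell)$ are free, then $\varphi_w(t_n,y_{[n,n+\ell)})=\overline\varphi_w(y_{[n,n+\ell)})$ by \eqref{free}. The other free times have upper frequency at most $\ell/N$. Together with \eqref{balance} this gives
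$$\Big|\int\varphi_w(t_0,y_{[0,\ell)})\,d\lambda-\int\overline\varphi_w(y_{[0,\ell)})\,d\lambda\Big|\leq\eta+\frac\ell N.$$
Finally $p_t(y_i)=p_t(T^ix)$ unless $t$ is bad for $y_i$, so that
$$\Big|\int\overline\varphi_w(y_{[0,\ell)})\,d\lambda-\int\overline\varphi_w(x,Tx,\dots,T^{\ell-1}x)\,d\mu\Big|\leq\frac{\ell(q+1)}m.$$
The three errors add up to at most $\epsilon/2$, and the last integral depends only on $\mu$. This proves (d).
\end{proof}

\subsection{Proof of Theorem \ref{B}}
Start with any $\delta_1>0$ and any finite $\delta_1$-dense set $A_1$. Suppose that $A_j,\delta_j$ are defined for $j\leq k$, together with codes $F_j:A_{j+1}^\Z\to A_j^\Z$ for $j<k$. Choose $\ell_k\geq k$ so large that the restriction of $y^k\in A_k^\Z$ to some fixed interval of length $\ell_k$ determines the restrictions to $[-k,k]$ of $y^k$ and of all the sequences $F_j\circ\dots\circ F_{k-1}(y^k)$, $j<k$. Apply Lemma \ref{step} to $A_k$, $\delta_k$, $\ell_k$ and $\epsilon_k=\frac1k(\sharp A_k)^{-\ell_k}$. This gives $\delta_{k+1}<\delta_k/2$ and, once a finite $\delta_{k+1}$-dense set $A_{k+1}$ is chosen, a code $F_k$. Let
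$$Z=\big\{(x,y^1,y^2,\dots):\ (x,y^k)\in\Nn(A_k,\delta_k)\text{ and }y^k=F_k(y^{k+1})\text{ for all }k\big\}.$$

For any $x$ and $k$ there is $y^k$ with $(x,y^k)\in\Nn(A_k,\delta_k)$. By (a) and compactness, the projection $Z\to X$ is therefore onto. As $x=\lim_ky^k_0$, the compact space $Z$ embeds in $\prod_kA_k^\Z$ and is zero-dimensional.

For $j\leq k$ the process $(y^1,\dots,y^j)$ is a factor of $y^k$. By (c) its entropy conditionally on $X$ is at most $\epsilon_k$, for any invariant measure. Letting $k$ go to infinity, we see that the extension is principal.

Let $\nu,\nu'\in\M(Z)$ have the same projection on $X$. By (d) and the choice of $\ell_k$ and $\epsilon_k$, the measures $\nu$ and $\nu'$ differ by at most $1/k$ on any set depending only on the symbols $y^j_n$ with $j\leq k$ and $|n|\leq k$. Hence $\nu=\nu'$, and the extension is faithful.

If $x$ is periodic, then by (b) it determines $y^k$ for all large $k$, and thus for all $k$. \qed

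\subsection{Proof of (1)$\Rightarrow$(3) in the Main Theorem}
The extension $Z\to X$ of Theorem \ref{B} maps the set of points of least period $n$ of $Z$ bijectively onto $Per_n(X,T)$. So it is strongly faithful and $Z$ satisfies \eqref{count}. By Lemma \ref{lift}, Theorem \ref{burguet} applies to $Z$. The composition of the two extensions is principal and strongly faithful. \qed

\section{The converse implications}\label{converse}

\subsection{(2) or (3) $\Rightarrow$ asymptotic expansiveness}
The argument is that of \cite[Section 6.3]{Bu}. In both cases we have a principal extension $\pi:Y\to X$ with $Y\subset\Sigma_K$, such that each point of $Per_n(X,T)$ has a preimage in $Per_n(Y,\sigma)$. In case (2) this preimage is given by $\psi$. This implies \eqref{count}, and $X$ is asymptotically $h$-expansive by (F1).

Let $\V$ be the zero coordinate partition of $Y$. Distinct points of $Per_n(Y,\sigma)$ lie in distinct elements of $\V^n$. Hence $per(T|\U)\leq h(\V|\pi^{-1}\U)$ for every open cover $\U$ of $X$. By (F2), $X$ is asymptotically $per$-expansive. \qed

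\subsection{Continuity on measures $\Rightarrow$ small boundary property}
The next proposition is close to known results, and we include its short proof for completeness. Kerr and Szab\'o \cite[Theorem 5.5]{KS} treat extensions whose fibers are almost all singletons. Elliott and Niu \cite[Corollary 2.10]{EN} transfer the small boundary property under a density assumption in the uniform $L^2$ norm. The case of isomorphic extensions is stated in the preprint \cite[Section 9]{Gu}, and appears as a question in \cite{BuD}.

\begin{prop}\label{sbp}
Let $\pi:Y\to X$ be a zero-dimensional extension. Assume that there is a continuous affine map $\tau:\M(X)\to\M(Y)$ such that, for every $\mu$, we have $\pi^*\tau(\mu)=\mu$ and $\pi$ is an isomorphism for $\tau(\mu)$. Then $X$ has the small boundary property.
\end{prop}

\begin{proof}
Let $C,D\subset X$ be disjoint closed sets and let $\eta>0$. Choose a clopen set $B\subset Y$ containing $\pi^{-1}C$ and disjoint from $\pi^{-1}D$. Let $\mathcal G$ be the convex set of continuous functions $g:X\to[0,1]$ equal to $1$ on $C$ and to $0$ on $D$. For $g\in\mathcal G$ and $\mu\in\M(X)$ we put
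$$L(g,\mu)=\int|g\circ\pi-1_B|\,d\tau(\mu).$$
This function is affine in $g$, because $0\leq g\leq1$. It is affine and continuous in $\mu$.

For fixed $\mu$, the set $B$ coincides $\tau(\mu)$-almost everywhere with $\pi^{-1}E$ for some Borel set $E$, and we may assume $C\subset E\subset X\setminus D$. By regularity of $\mu$ and Urysohn's lemma, $\inf_gL(g,\mu)=0$. Since $\M(X)$ is compact and convex, the minimax theorem \cite{Fan} gives one $g\in\mathcal G$ with $L(g,\mu)\leq\eta/3$ for all $\mu$.

The closed sets $C'=\{g\geq2/3\}$ and $D'=\{g\leq1/3\}$ are disjoint, and contain $C$ and $D$ in their respective interiors. Over the complement of $C'\cup D'$ we have $|g\circ\pi-1_B|>1/3$. So this complement has measure at most $\eta$ for every $\mu\in\M(X)$.

Now let $x$ belong to an open set $O$. Start from $C_0=\{x\}$ and $D_0=X\setminus O$, and apply this construction repeatedly with $\eta=1/j$ to get pairs $(C_j,D_j)$. The sets $U=\bigcup_jC_j$ and $V=\bigcup_jD_j$ are open and disjoint, and $X\setminus(U\cup V)$ is null. Thus $x\in U\subset O$ and the boundary of $U$ is null.
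\end{proof}

We can now finish the proof of the Main Theorem. Let $\psi$ be as in (2). If $\pi$ is faithful, then $\psi^*=(\pi^*)^{-1}$ is continuous. If $\psi^*$ is continuous, then Proposition \ref{sbp} with $\tau=\psi^*$ gives the small boundary property. Conversely, under this property Theorem \ref{burguet} provides an embedding as in (2) with $\pi$ isomorphic and $\psi^*$ continuous. \qed

\appendix
\section{The case of isometries}

\begin{prop}
Let $T$ be an aperiodic isometry of a compact metric space $X$. There is an equivariant injective Borel map $\psi:X\to\Sigma_2$ such that $\psi^*$ is a topological embedding.
\end{prop}

\begin{proof}
Let $G$ be the closure of $\{T^n\}_{n\in\Z}$ in the isometry group. It is a compact abelian group. Let $Q=X/G$, and for $q\in Q$ let $G_q$ be the common stabilizer of the points of the orbit $q$. The equivalence relation on $Q\times G$ identifying $(q,g)$ with $(q,g')$ when $g^{-1}g'\in G_q$ is closed, by compactness of $X$. The quotient $X'$ is thus compact and metrizable. The group $G$ acts continuously on $X'$, and the action of $T$ is aperiodic and equicontinuous.

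Let $\beta:Q\to X$ be a Borel map choosing a point in each $G$-orbit. Then $(q,g)\mapsto g\beta(q)$ induces an equivariant Borel isomorphism from $X'$ to $X$, which commutes with the projections to $Q$. Each $G$-orbit is uniquely ergodic under $T$. So these projections map both $\M(X)$ and $\M(X')$ homeomorphically onto the space of probability measures on $Q$. Our Borel isomorphism therefore induces a homeomorphism between $\M(X')$ and $\M(X)$, and it suffices to embed $X'$.

The image $\Gamma$ of $Q\times\{id\}$ in $X'$ is compact and meets each $G$-orbit exactly once. By aperiodicity it is disjoint from $T^i\Gamma$ for $i\neq0$. Given $N$, a small open neighborhood $U$ of $\Gamma$ is then disjoint from $T^iU$ for $0<i<N$. Every $T$-orbit meets $U$, because it is dense in its $G$-orbit. This says that $X'$ has the marker property.

As $X'$ has zero entropy, it has zero mean dimension \cite{LW}. The marker property and zero mean dimension together imply the small boundary property \cite[Section 5]{GLT}. Hence Theorem \ref{burguet} applies to $X'$ with $K=2$.
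\end{proof}

\end{document}
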